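\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cs}{\mathcal S}
\newcommand{\cb}{\mathcal B}
\newcommand{\F}{\mathbb F_2}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PS}{\textnormal{\textsc{Points-separation}}}
\newcommand{\GPS}{\textnormal{\textsc{Generalized Points-separation}}}

\title{Faster Point Separation by Bundles, Parity Tests and Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ connected obstacles in the plane, $k$ points, and $p$ pairs of these points. We want a cheapest set of obstacles that separates all $p$ pairs. Kumar, Lokshtanov, Saurabh, Suri and Xue (SoCG'22) characterized the separators of two points by odd cycles in a labeled graph. They deduced algorithms for unit weights with running time $2^{O(p)}n^{O(k)}$ in general and $2^{O(p)}k^{O(k)}n^{O(\sqrt k)}$ for pseudo-disks. When all pairs must be separated, both bounds contain a factor $2^{O(k^2)}$.

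We extend their structural description to optimal separators of many points. In the all-pairs case, one can list in polynomial time a family of sets of obstacles such that some optimal solution is the union of $O(k)$ listed sets. This gives an $n^{O(\sqrt k)}$-time algorithm for pseudo-disks, with no further factor depending on $k$.

For an arbitrary set of pairs, we obtain running time $2^{O(k)}n^{O(\sqrt k)}$ for pseudo-disks. For general connected obstacles we obtain $k^{O(k)}n^{k/3+o(k)}$, and hence $n^{O(k)}$. All the algorithms are deterministic and allow weights. Finally, we show that an exponent $o(k)$ is achievable for unweighted connected obstacles if and only if it is achievable for \textsc{Partitioned Subgraph Isomorphism} with $k$ pattern edges.
\end{abstract}

\section{Introduction}

A set of obstacles \emph{separates} two points of the plane if every curve between the points meets one of the obstacles. In \GPS{} we are given a set $\cs$ of $n$ connected obstacles, points $a_1,\dots,a_k$ called \emph{terminals}, and a set $P$ of $p$ pairs of terminals. The goal is a subset of $\cs$ of minimum size, or minimum weight, that separates every pair in $P$. The case in which $P$ contains all pairs is called \PS{}.

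Gibson et al.~\cite{GKV} gave a constant factor approximation for \PS{} with disks. Cabello and Giannopoulos~\cite{CG} solved the case $k=2$ in polynomial time, proved \textsf{NP}-hardness for unit disks when $k$ is unbounded, and asked what happens for fixed $k$.

Kumar et al.~\cite{KLSSX} showed that the problem is polynomial for every fixed $k$. Their main theorem associates with two points a graph on $\cs$ with edge labels in $\{0,1\}$, in which the separating sets are those that contain an odd cycle. From it they obtained running time $2^{O(p)}n^{O(k)}$ for \GPS{}, and $2^{O(p)}k^{O(k)}n^{O(\sqrt k)}$ for pseudo-disks.\footnote{The summary in the introduction of~\cite{KLSSX} omits the factor $2^{O(p)}k^{O(k)}$. It appears in their abstract and in the theorem of their Section~7.} To our knowledge these are still the best bounds. The later speedups of Spalding-Jamieson and Naredla~\cite{SN} concern two points. As $p$ can be quadratic in $k$, neither bound beats trying all subsets of $\cs$ once $k\ge\sqrt n$.

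The analogous edge-deletion problems in planar graphs have also been studied. Klein and Marx~\cite{KM} solve \textsc{Multiway Cut} in time $2^{O(k)}n^{O(\sqrt k)}$, and Colin de Verdi\`ere~\cite{CdV} solves \textsc{Multicut} in time $k^{O(k)}n^{O(\sqrt k)}$. Both arguments exchange pieces of paths that cross. Two chains of obstacles can cross without having an obstacle in common, so such exchanges are not free in our setting. Obstacles may also cover terminals, which brings geometric set cover into the problem.

\paragraph*{Our Results and Techniques}
By the theorem of Kumar et al., an optimal separator of two points is a cheapest odd cycle. Our structural result is a counterpart for $k$ points. View $P$ as a graph on $[k]$, and let $\iota$ be its number of independent sets. For \PS{} we have $\iota=k+1$.

\begin{theorem}\label{thm:structure}
Given an instance of \GPS{}, one can compute in $(n\iota)^{O(1)}$ time a family $\cb$ of subsets of $\cs$, called \emph{bundles}, such that some optimal solution is a disjoint union of at most $11k$ bundles. If the obstacles are pseudo-disks, then the regions covered by these at most $11k$ bundles again form a set of pseudo-disks.
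\end{theorem}

Each bundle is a single obstacle or the interior of a cheapest walk with prescribed parities. For \PS{}, the parities of just two terminals are prescribed. The theorem leads to our first algorithm.

\begin{itemize}
\item \emph{\PS{} with pseudo-disks can be solved in $n^{O(\sqrt k)}$ time (Section~\ref{sec:tiles}).}
\end{itemize}

The previous bound was $2^{O(k^2)}n^{O(\sqrt k)}$. We cut the plane into $O(k)$ tiles that come from a list of polynomial size, and search for the tiles one at a time. The search never checks that tiles are disjoint, and it does not remember which terminals it has handled. A parity argument shows that neither is necessary. Separating an unknown planar structure whose pieces have short descriptions is an idea also used by Marx and Pilipczuk~\cite{MP}.

For general $P$ the number $\iota$ can be exponential, and we use a different method.

\begin{itemize}
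\item \emph{\GPS{} can be solved in $k^{O(k)}n^{k/3+o(k)}$ time, and also in $n^{O(k)}$ time (Section~\ref{sec:general}).}
\item \emph{\GPS{} with pseudo-disks can be solved in $2^{O(k)}n^{O(\sqrt k)}$ time (Section~\ref{sec:pseudo}).}
\end{itemize}

As in~\cite{KLSSX}, we map a graph of size $O(k)$ into the labeled graph. Their dynamic program stores a bit for every pair in $P$. Ours sends the terminals down a decision tree of parity tests. Linear hashing gives a tree that needs $O(k\log k)$ bits. For pseudo-disks, separators with vertex costs give a tree for which $O(k)$ bits suffice at any moment.

The lower bounds for exact algorithms in~\cite{KLSSX} assume the Exponential Time Hypothesis, whose refutation has recently been announced (see~\cite{After,Molter}). We therefore describe the limits of our algorithms by reductions.

\begin{itemize}
\item \emph{With unit weights, \GPS{} has an $f(k)n^{o(k)}$ algorithm if and only if \textsc{Partitioned Subgraph Isomorphism} with $k$ pattern edges has one. For disjoint unit disks and general $P$, the problem contains \textsc{Vertex Cover} on $k$ vertices with $n=k$ (Section~\ref{sec:hard}).}
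\end{itemize}

\section{Preliminaries}

\subparagraph*{Obstacles and weights.}
As in~\cite{KLSSX}, the arrangement of the obstacles is given and has size $n^{O(1)}$. Only its combinatorial structure matters. After redrawing it with straight edges and, if necessary, thickening the obstacles slightly, we may assume that every obstacle is a compact polygonal region with connected interior. We may also assume \emph{general position}: boundaries meet only in proper crossings, and no three pass through a point.

Let $\Omega$ be a triangle with all obstacles and terminals in its interior. Let $V$ consist of the corners of $\Omega$, the corners of the obstacles, and the crossing points. We move the terminals within their faces so that none lies on a segment between two points of $V$. A terminal covered by a chosen obstacle is separated from all other terminals.

A set $X\subseteq\cs$ is \emph{feasible} if it separates every pair in $P$. We assume that $P\neq\emptyset$ and that $\cs$ is feasible. Weights are nonnegative integers, and we suppress factors polynomial in their bit length. Replace the weight $w$ of the $j$-th obstacle by $2^{n+1}w+2^j$. Now weights are positive and there is a unique optimal solution $X^*$, which is also optimal for the original weights.

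\subparagraph*{Curves and labels.}
Draw a ray from each terminal in a generic direction. The curves to which we assign labels are polygonal, avoid the terminals, and cross the rays transversally. The \emph{label} $\lab(\gamma)\in\F^k$ of a curve records, for each ray, the parity of the number of crossings. A finite collection of curves is \emph{closed} if every point occurs as an endpoint an even number of times. Its label is the sum of the labels of its curves. We write $\one_I$ for the indicator vector of $I\subseteq[k]$, and $\one=\one_{[k]}$. The following properties of winding numbers modulo two are standard.

\begin{fact}\label{fact:wind}
Let $z$ be a closed collection of curves. If $a_i$ can be joined to $a_j$ without meeting $z$, then $\lab(z)_i=\lab(z)_j$. If $a_i$ can be joined to infinity without meeting $z$, then $\lab(z)_i=0$. If $z$ is the boundary of a bounded polygonal region, then $\lab(z)$ is the indicator vector of the terminals in that region.
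\end{fact}

\subparagraph*{Graphs and patterns.}
Graphs may have parallel edges and loops, and a loop adds two to the degree. An \emph{even subgraph} is a set of edges in which all degrees are even. The even subgraphs form a vector space over $\F$, whose dimension is the \emph{cycle rank}.

In a graph of minimum degree at least two, choose as \emph{branch vertices} all vertices of degree at least three, and one vertex of each component that is a cycle. The edges then split into \emph{chains} $v_0v_1\cdots v_r$. The ends of a chain are branch vertices, possibly equal, and its inner vertices are not. To \emph{contract} a chain is to replace it by one edge.

A \emph{pattern} is a graph of cycle rank less than $k$ in which every component is a single loop or has minimum degree at least three. A component of the second kind with cycle rank $r$ has at most $2r-2$ vertices and $3r-3$ edges. So a pattern has at most $2k$ vertices and $3k$ edges.

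\begin{fact}[Fomin and H{\o}ie~\cite{FH}]\label{fact:pw}
A graph with $N$ vertices and maximum degree at most three has pathwidth at most $N/6+o(N)$.
\end{fact}

\begin{fact}[Djidjev~\cite{Dj}; see also~\cite{ADGM}]\label{fact:sep}
Let the vertices of a planar graph have nonnegative weights and nonnegative costs $c(v)$. They can be partitioned into $L,\Sigma,R$ so that no edge joins $L$ to $R$, each of $L$ and $R$ has at most $2/3$ of the total weight, and $\sum_{v\in\Sigma}c(v)=O\big(\sqrt{\sum_v c(v)^2}\big)$.
\end{fact}

\subparagraph*{Pseudo-disks.}
A \emph{disk} is a region homeomorphic to the closed unit disk. A set of \emph{pseudo-disks} is a set of disks in general position in which any two boundaries cross at most twice. If two of them cross, then their union and their intersection are disks, and both differences are connected.

\begin{fact}[Kedem et al.~\cite{KLPS}]\label{fact:union}
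The boundary of the union of $m$ pseudo-disks contains at most $6m$ crossing points.
\end{fact}

\section{The Labeled Graph and the Structure of Optimal Separators}

\subparagraph*{The graph $G$.}
We use the labeled intersection graph of~\cite{KLSSX} in the following form. Fix a corner $\rf(S)$ of each obstacle $S$. The graph $G$ has vertex set $\cs$. It has an edge $SS'$ with label $\ell\in\F^k$ whenever some curve from $\rf(S)$ to $\rf(S')$ inside $S\cup S'$ has label $\ell$. Here $S=S'$ is allowed. The label of a walk or an edge set is the sum of its edge labels. The \emph{cost} of a walk is the total weight of its inner vertices, counted with multiplicity.

\begin{lemma}\label{lem:walks}
Given $A\subseteq[k]$, one can compute in $2^{O(|A|)}(nk)^{O(1)}$ time, for all $S,S'\in\cs$ and $\ell\in\F^A$, a cheapest walk from $S$ to $S'$ whose label restricted to $A$ is $\ell$, if there is one.
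\end{lemma}
\begin{proof}
Refine the arrangement to a triangulation of $\Omega$ with at most one terminal in each triangle and none on an edge. A curve between reference points in $S\cup S'$ can be pushed onto the triangulation edges in $S\cup S'$ without sweeping over a terminal. A search on pairs (triangulation vertex, vector in $\F^A$) therefore finds the restricted labels of all edges $SS'$. Then run Dijkstra's algorithm on $\cs\times\F^A$.
\end{proof}

For $X\subseteq\cs$, put two distinct terminals in the same \emph{class} if $X$ does not separate them. Thus $X$ is feasible exactly when all its classes are independent in $P$. Let $W(X)\subseteq\F^k$ be spanned by $\one$ and the labels of the even subgraphs of $G[X]$. The next lemma is the odd cycle criterion of~\cite{KLSSX}, in a form that lets us count dimensions.

\begin{lemma}\label{lem:span}
$W(X)$ consists of the vectors that are constant on every class of $X$. In particular, $\dim W(X)$ is the number of classes.
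\end{lemma}
\begin{proof}
An even subgraph gives a closed collection of curves in $\bigcup X$ with the same label. By Fact~\ref{fact:wind}, this label is constant on every class.

Conversely, we show that $\one_I\in W(X)$ for each class $I$. If $I$ is a terminal covered by $S\in X$, then $S$ has a loop with label $\one_I$. Otherwise $I$ is the set of terminals in a component $F$ of the complement of $\bigcup X$, and $\partial F$ has label $\one_I$ or $\one_I+\one$. The closed curves forming $\partial F$ consist of arcs of obstacle boundaries. Insert into each arc a trip, inside its obstacle, to the reference point and back. This turns the curves into closed walks of $G[X]$ without changing their labels. The edges used an odd number of times form the required even subgraph.
\end{proof}

\subparagraph*{The skeleton.}
Take a maximal spanning forest of $G[X^*]$. Its fundamental cycles generate all even subgraphs. We can therefore add at most $k-1$ edges to the forest to get a graph $H_0$ whose even subgraphs have labels that, together with $\one$, span $W(X^*)$. We call $H_0$ the \emph{skeleton}. Its cycle rank is less than $k$.

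A vertex of degree at most one lies in no even subgraph. By Lemma~\ref{lem:span} it could be removed from $X^*$ without changing the classes, contradicting optimality. So $H_0$ has minimum degree at least two, and contracting its chains gives a pattern.

For a chain $v_0\cdots v_r$ of $H_0$ with $r\ge4$, we call $K=\{v_2,\dots,v_{r-2}\}$ its \emph{strand}.

\begin{lemma}\label{lem:induced}
An obstacle $v_j$ of a strand meets no other obstacle of $X^*$ except $v_{j-1}$ and $v_{j+1}$.
\end{lemma}
\begin{proof}
Otherwise $G[X^*]$ has an edge $f=v_ju$ with $u\notin\{v_{j-1},v_j,v_{j+1}\}$, and $f\notin H_0$. Add a suitable even subgraph of $H_0$ to the fundamental cycle of $f$. This gives an even subgraph $z$ of $H_0+f$ that contains $f$ and has label $0$ or $\one$. Since $v_j$ has even degree in $z$, the set $z$ contains a chain edge $g=v_jv'$ with $v'\in\{v_{j-1},v_{j+1}\}$.

Any even subgraph of $H_0$ that contains $g$ can be replaced by its sum with $z$. Hence the labels of the even subgraphs of $H_0+f-g$, together with $\one$, still span $W(X^*)$. But $v'$ has degree one in this graph. So $X^*\setminus\{v'\}$ is feasible, a contradiction.
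\end{proof}

\subparagraph*{Constructing the bundles.}
The family $\cb$ contains all singletons. In addition, for every two independent sets $I,J$ of $P$, we apply Lemma~\ref{lem:walks} with $A=I\cup J$. For every walk returned, we put its set of inner vertices into $\cb$. Since $2^{|I|},2^{|J|},k\le\iota$, this takes $(n\iota)^{O(1)}$ time.

\begin{lemma}\label{lem:canonical}
Every strand belongs to $\cb$.
\end{lemma}
\begin{proof}
Let $K$ be the strand of $v_0\cdots v_r$, and let $X'=X^*\setminus K$. An even subgraph of $H_0$ contains all edges of this chain or none. Those containing none lie in $G[X']$ and form a subspace of codimension at most one. So $\dim W(X')\ge\dim W(X^*)-1$.

The classes of $X'$ are unions of classes of $X^*$, and $X'$ is infeasible. By Lemma~\ref{lem:span}, exactly two classes $I,J$ of $X^*$ merge, and the others are unchanged. Both $I$ and $J$ are independent. Thus every pair in $P$ that $X'$ fails to separate has one terminal in $I$ and one in $J$.

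Let $z$ be an even subgraph of $H_0$ with label $\one_I$ or $\one_I+\one$. It contains the chain, because $X'$ does not separate $I$ from $J$. Consider the computed walk from $v_1$ to $v_{r-1}$ whose label agrees on $I\cup J$ with that of the path $v_1\cdots v_{r-1}$. Its set $K'\in\cb$ of inner vertices satisfies $w(K')\le w(K)$.

Substitute this walk for the path in $z$, counting edges modulo two. We obtain an even subgraph of $G[X'\cup K']$ whose label agrees with that of $z$ on $I\cup J$. Hence $X'\cup K'$ is feasible. Its weight is at most $w(X^*)$, so it equals $X^*$. It follows that $K\subseteq K'$, and then $K=K'$ because weights are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Partition $X^*$ into its strands and singletons. There are at most $2k$ branch vertices, and each of the at most $3k$ chains contributes at most three further parts. By Lemma~\ref{lem:canonical}, all parts are bundles.

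Now let the obstacles be pseudo-disks. By optimality no member of $X^*$ contains another, so two members that meet cross twice. By Lemma~\ref{lem:induced} and induction along a strand, the union of a strand is a disk. Its boundary crosses each of $\partial v_1$ and $\partial v_{r-1}$ twice, and it is disjoint from all other members of $X^*$ outside the strand. Since $v_1\neq v_{r-1}$ and both are singleton parts, the parts form a set of pseudo-disks.
\end{proof}

\section{A Faster Algorithm for Connected Obstacles}\label{sec:general}

A \emph{realization} of a pattern $H$ consists of maps $\varphi:V(H)\to\cs$ and $\lambda:E(H)\to\F^k$. Its \emph{cost} is
\[
\sum_{v\in V(H)}w(\varphi(v))+\sum_{e=uv\in E(H)}d\big(\varphi(u),\varphi(v),\lambda(e)\big),
\]
where $d(S,S',\ell)$ is the least cost of a walk from $S$ to $S'$ with label $\ell$. This is a weighted form of the parity-preserving mappings of~\cite{KLSSX}. Write $\lambda(z)=\sum_{e\in z}\lambda(e)$. The realization is \emph{good} if for each pair $ij\in P$ some even subgraph $z$ of $H$ has $\lambda(z)_i\ne\lambda(z)_j$.

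By Lemma~\ref{lem:span}, the obstacles on the walks of a good realization of finite cost form a feasible set. The weight of this set is at most the cost. Conversely, contracting the chains of the skeleton gives a good realization of cost at most $w(X^*)$. It therefore suffices to find a cheapest good realization. We certify goodness as follows.

\begin{definition}
A \emph{schedule} for $H$ consists of an ordering $e_1,\dots,e_m$ of its edges and a rooted binary tree with $k^{O(1)}$ nodes. Each inner node $x$ has children numbered $0$ and $1$, an even subgraph $z_x$, a \emph{capacity} $c_x$, and a nonempty interval $J_x\subseteq[m]$. The interval $J_x$ contains the indices of the edges of $z_x$ and the intervals of the inner children of $x$.

Given a realization, terminal $i$ starts at the root and moves from each inner node $x$ to child number $\lambda(z_x)_i$. The schedule \emph{accepts} the realization if at most $c_x$ terminals visit each inner node $x$, and the terminals arriving at each leaf are independent in $P$.
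\end{definition}

An accepted realization is good, because the two terminals of a pair in $P$ part ways at some node. A vertex of $H$ is \emph{active} at time $\tau$ if it is incident with an edge of index at most $\tau$ and with an edge of index at least $\tau$. The \emph{width} of a schedule is the largest number of vertices active at one time. Its \emph{load} is $\max_\tau\sum_{x:\,\tau\in J_x}c_x$.

\begin{lemma}\label{lem:dp}
Given a schedule of width $b$ and load $s$, a cheapest accepted realization can be found in $2^{O(s+k)}n^{b+O(1)}$ time.
\end{lemma}
\begin{proof}
Compute $d$ by Lemma~\ref{lem:walks}. Consider the following nondeterministic process for $\tau=1,\dots,m$.
\begin{enumerate}
\item Open the nodes $x$ whose intervals start at $\tau$, parents first. The guesses at the ancestors of $x$ determine its visitors. Reject if there are more than $c_x$. For each visitor $i$, guess $\lambda(z_x)_i$ and set a one-bit counter to zero. Reject if a leaf child of $x$ receives a set that is not independent.
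\item For each end $v$ of $e_\tau$ not seen before, guess $\varphi(v)$ and pay its weight.
\item Guess $\lambda(e_\tau)$ and pay the corresponding value of $d$. For every open $x$ with $e_\tau\in z_x$, add $\lambda(e_\tau)_i$ to the counter of each visitor $i$.
\item Close the nodes whose intervals end at $\tau$, children first. Reject if one of their counters differs from the corresponding guess. Forget these nodes, and forget the images of vertices with no later edge.
\end{enumerate}
Induction from the root shows that, in a surviving run, the guessed visitors of every node are its true visitors. So the surviving runs correspond to the accepted realizations, and each pays the cost of its realization.

The process remembers at most $b$ obstacles, and two bits for each visitor of each open node. The sets of visitors need not be stored, because the ancestors of an open node are open. There are thus at most $4^sn^b$ states at each of $k^{O(1)}$ elementary steps, and each step has at most $\max(n,2^k)$ choices. A shortest path computation on the states finds the cheapest surviving run.
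\end{proof}

\begin{lemma}\label{lem:order}
Every pattern has an edge ordering of width at most $k/3+o(k)$.
\end{lemma}
\begin{proof}
Split each vertex of degree above three into a tree of vertices of degree three. The cycle rank is unchanged, so the result is a pattern and has at most $2k$ vertices. It contains $H$ as a minor. By Fact~\ref{fact:pw}, $H$ has a path decomposition of width at most $k/3+o(k)$. Order the edges by the first bag that contains both ends. Every vertex active at time $\tau$ then lies in the bag of $e_\tau$.
\end{proof}

The next lemma is an application of standard linear hashing.

\begin{lemma}\label{lem:hash}
Let $h=\lfloor\log_2p\rfloor+1$. For every good realization there are even subgraphs $z_1,\dots,z_h$ such that each $ij\in P$ satisfies $\lambda(z_t)_i\neq\lambda(z_t)_j$ for some $t$.
\end{lemma}
\begin{proof}
For $ij\in P$, the map $z\mapsto\lambda(z)_i+\lambda(z)_j$ is a nonzero linear functional on the even subgraphs. If $z_1,\dots,z_h$ are independent and uniform, it vanishes on all of them with probability $2^{-h}$. The claim follows from $p2^{-h}<1$.
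\end{proof}

\subparagraph*{Algorithm.}
Enumerate the $k^{O(k)}$ patterns. For each, find an ordering of minimum width by trying all orderings. Next enumerate the at most $2^{kh}$ tuples $z_1,\dots,z_h$. Take the complete binary tree with $h$ inner levels that tests $z_t$ on level $t$, with all intervals equal to $[m]$. Enumerate the at most $2^{hk}$ ways to assign to its leaves nonnegative integers with sum $k$. The capacity of a node is the sum over the leaves below it. Apply Lemma~\ref{lem:dp} to every resulting schedule, and return the cheapest solution found.

Since $h=O(\log k)$, there are $k^{O(k)}$ schedules, each of load $kh=O(k\log k)$. Lemma~\ref{lem:order} bounds their width. By Lemma~\ref{lem:hash}, one of them accepts the realization obtained from the skeleton. We have proved the following.

\begin{theorem}\label{thm:general}
\GPS{} with weighted connected obstacles can be solved in $k^{O(k)}n^{k/3+o(k)}$ time.
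\end{theorem}

If $k\le n$ this bound is $n^{O(k)}$, and if $k>n$ we can try all subsets of $\cs$.

\begin{corollary}
\GPS{} with weighted connected obstacles can be solved in $n^{O(k)}$ time.
\end{corollary}

\section{A Single-Exponential Algorithm for Pseudo-disk Obstacles}\label{sec:pseudo}

For pseudo-disks, Kumar et al.\ show that the pattern can be taken to be planar. We need more, namely a drawing whose faces separate the terminals. We get it by shrinking the obstacles until they no longer overlap.

\subsection{Cores and plane patterns}

The next lemma adapts the core decompositions of Mustafa, Raman and Ray~\cite{MRR}. Their construction leaves small gaps between cores, which would destroy separation. We therefore prove a version without gaps.

\begin{lemma}\label{lem:cores}
Let $\mathcal D$ be a finite set of polygonal disks in general position such that $D\setminus E$ is connected or empty for all $D,E\in\mathcal D$. Then one can choose at most one polygonal disk inside each $D\in\mathcal D$, its \emph{core}, so that the cores have disjoint interiors and their union is $\bigcup\mathcal D$. If the boundaries of the disks avoid the terminals, the boundaries of the cores can be chosen to avoid them too.
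\end{lemma}
\begin{proof}
We use induction on $|\mathcal D|$. Discard every disk contained in another one, and pick a remaining disk $S$. For $D\neq S$, the set $D\cap\partial S$ consists of disjoint arcs, which we call the \emph{intervals} of $D$. They are chords of $D$, and they cut $D$ into disks that lie alternately inside and outside $S$ and are arranged in a tree. Exactly one piece lies outside $S$. Hence each piece inside $S$, called a \emph{lens}, is attached along a single interval.

Identify a thin terminal-free collar of $\partial S$ inside $S$ with $\partial S\times[0,1]$, where $\partial S\times\{0\}$ is $\partial S$. Do this so that each $D\ne S$ meets the collar in $(D\cap\partial S)\times[0,1]$. Give all intervals distinct depths $h(I)\in(0,1)$, with $h(I)<h(I')$ whenever $I\subsetneq I'$. Obtain $D^-$ from $D$ by replacing the lens at each interval $I$ by the box $I\times[0,h(I)]$. The sets $D^-$ are disks in general position, and $D\setminus S\subseteq D^-\subseteq D$.

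We claim that $D^-\setminus E^-$ is connected or empty. For an interval $I$ of $D$, let
\[
R_I=(I\times[0,h(I)])\setminus E^-.
\]
If an interval of $E$ contains $I$, then $R_I$ is empty. Otherwise $R_I$ is a box from which disjoint boxes attached to the side $I\times\{0\}$ have been removed. A removed box can have full depth only if it contains an end of $I$. So $R_I$ is connected, and it meets $I\times\{0\}$.

It remains to join two points of $D^-\setminus E^-$ that are not interior to $S$. They are joined by a polygonal path in $D\setminus E$. Each excursion of this path into $S$ stays in one lens. It therefore begins and ends on the same interval $I$, and can be rerouted in $R_I$. This proves the claim.

By induction the disks $D^-$ have cores. As the core of $S$ take the closure of $S$ minus all the boxes, which is a disk.
\end{proof}

For a face $f$ of a graph drawn in the plane, let $A_f$ be the set of terminals in $f$.

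\begin{lemma}\label{lem:plane}
For pseudo-disk obstacles, there is a bridgeless pattern $H$, drawn in the plane without crossings and avoiding the terminals, with the following properties. Every set $A_f$ is nonempty and independent in $P$. Moreover, $H$ has a realization of cost at most $w(X^*)$ in which, for every even subgraph $z$, the vector $\lambda(z)$ is the label of the drawing of $z$.
\end{lemma}
\begin{proof}
The cores of $X^*$ form a polygonal subdivision of $U=\bigcup X^*$. Put a center in each core. Across every subdivision edge shared by two cores, join their centers by a curve inside these cores. For every covered terminal, add a thin loop at the center of its core that stays in the core and encloses only this terminal. All this can be drawn without crossings. Call the resulting graph $H_1$.

Every pair $ij\in P$ lies in different faces of $H_1$. If one of the two terminals is covered, its loop shows this. Otherwise the label of some boundary curve of $U$ differs in coordinates $i$ and $j$. Push this curve slightly into $U$, avoiding the vertices of the subdivision. It then passes from core to core across shared edges. Since cores are disks, it is homotopic in $U$ to a closed walk of $H_1$. The homotopy avoids $a_i$ and $a_j$, so this walk separates them.

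Delete edges from $H_1$ as long as all pairs in $P$ stay in different faces, and then delete isolated vertices. Each remaining edge borders two different faces, and both contain terminals. So the graph is bridgeless and has at most $k$ faces. Its cycle rank is therefore less than $k$. Contract its chains, keeping the drawing, to obtain $H$.

For each obstacle $S$ with a core, fix a curve in $S$ from $\rf(S)$ to the center. Extending the edges of $H_1$ by these curves turns them into edges of $G$. The extensions cancel in every even subgraph. Let $\varphi$ map each branch vertex to its obstacle, and let $\lambda$ map each contracted chain to its label in $G$. Different vertices of $H_1$ are different obstacles of $X^*$, so the cost is at most $w(X^*)$.
\end{proof}

\subsection{A schedule of linear load}

Fix $H$ as in Lemma~\ref{lem:plane}. Call its vertices and faces \emph{elements}. Put $\mu(v)=1$ for a vertex and $\mu(f)=|A_f|\geq 1$ for a face. The total is at most $3k$. Each edge is \emph{incident} with its ends and with its two faces.

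\begin{lemma}\label{lem:split}
Every set $N$ of elements has a partition into $L,\Sigma,R$ such that
\[
\mu(L),\mu(R)\le\tfrac23\mu(N),\qquad \sum_{x\in\Sigma}\sqrt{\mu(x)}=O\big(\sqrt{\mu(N)}\big),
\]
and no edge of $H$ is incident with both an element of $L$ and an element of $R$.
\end{lemma}
\begin{proof}
Build a graph on $N$ as follows. Join each face to the vertices on its boundary. For every two faces in $N$ that share an edge, \emph{select} one shared edge and draw the dual edge in its place. Keep all unselected edges of $H$ that have both ends in $N$. This graph is planar. Apply Fact~\ref{fact:sep} with weights $\mu$ and costs $\sqrt\mu$.

Only a selected edge with one end in $L$ and the other in $R$ can violate the last condition. Both faces of such an edge are adjacent to both ends, so both faces lie in $\Sigma$. The duals of the selected edges form a simple planar graph. Hence there are at most $3|\Sigma|$ violating edges. Move one end of each into $\Sigma$. Vertices cost one and every element costs at least one, so the cost grows by a factor of at most four.
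\end{proof}

\begin{lemma}\label{lem:schedule}
From the combinatorial embedding of $H$, its outer face and $\mu$, one can construct in $2^{O(k)}$ time a schedule of width $O(\sqrt k)$ and load $O(k)$ that accepts the realization of Lemma~\ref{lem:plane}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} recursively, starting with all elements and finding each partition by exhaustive search. A node $t$ of the recursion has a nonempty set $N_t=L_t\cup\Sigma_t\cup R_t$. At depth $j$ we have $\mu(N_t)\le3k(2/3)^j$. Every element lies in exactly one $\Sigma_t$, and we call $t$ its \emph{home}.

\emph{The ordering.} The elements incident with an edge are never split between $L_t$ and $R_t$, so their homes lie on one path from the root. Assign the edge to the deepest of these homes, and order the edges by a preorder traversal. The edges assigned to the subtree of $t$ form an interval $J_t$. It contains every edge incident with an element of $N_t$, so it is nonempty.

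For a fixed $\tau$, the nodes $t$ with $\tau\in J_t$ form a path from the root. Each vertex active at time $\tau$ has its home on this path. The width is therefore $\sum_jO\big(\sqrt{k(2/3)^j}\big)=O(\sqrt k)$.

\emph{The tree.} For a set $\mathcal F$ of faces, the edges with exactly one side in $\mathcal F$ form an even subgraph $\partial\mathcal F$. By Fact~\ref{fact:wind}, $\lambda(\partial\mathcal F)$ is the indicator vector of the terminals in these faces, complemented if $\mathcal F$ contains the outer face. A node with even subgraph $\partial\mathcal F$ thus asks whether a terminal lies in a face of $\mathcal F$.

Define a tree $T_t$ for each $t$. It first asks whether the terminal lies in a face of $L_t$. If so, it continues with the tree for $L_t$, which is a leaf when $L_t=\emptyset$. If not, it does the same for $R_t$. After two negative answers, it asks about the faces $f_1,f_2,\dots$ of $\Sigma_t$ one at a time, in order of nonincreasing $\mu$. It stops in a leaf at the first positive answer or at the end of the list.

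Every node created for $t$ gets the interval $J_t$. Its capacity is the sum of $\mu(f)$ over the faces whose terminals reach it. The tree of the root, with our edge ordering, is a schedule. It accepts the realization, since different faces reach different leaves.

The terminals of $f_j$ visit $j$ of the nodes that test single faces. Also $\mu(f_j)\le\sqrt{\mu(f_i)\mu(f_j)}$ for $i\le j$. So the nodes created for $t$ have total capacity at most
\[
2\mu(N_t)+\sum_{i\le j}\mu(f_j)\ \le\ 2\mu(N_t)+\Big(\sum_j\sqrt{\mu(f_j)}\Big)^2=O(\mu(N_t)).
\]
Summing along a path from the root gives load $O(k)$.
\end{proof}

\subparagraph*{Algorithm.}
The data used by Lemma~\ref{lem:schedule} can be enumerated in $2^{O(k)}$ time. Indeed, adding fewer than $k$ marked bridges makes $H$ connected without splitting a face. A connected plane graph with $m$ edges is described by a word of length $2m$ over two kinds of parentheses, obtained by walking around a spanning tree. There are at most $k$ choices for the outer face, and the values $\mu(f)$ form one of at most $2^k$ compositions of $k$.

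For every candidate we build the schedule and apply Lemma~\ref{lem:dp}. Every accepted realization is good, and the correct candidate yields cost at most $w(X^*)$. This gives the following theorem.

\begin{theorem}\label{thm:pseudo}
\GPS{} with weighted pseudo-disks can be solved in $2^{O(k)}n^{O(\sqrt k)}$ time.
\end{theorem}

The proof uses the shape of the obstacles only through Lemma~\ref{lem:cores}. So the theorem also holds for \emph{non-piercing} disks, that is, for all sets satisfying the hypothesis of that lemma.

\section{An $n^{O(\sqrt k)}$ Algorithm for Separating All Pairs}\label{sec:tiles}

We continue with pseudo-disks, and now use Theorem~\ref{thm:structure}. Discard the bundles whose union is not a disk, and identify each remaining bundle with its union. Call the independent sets of $P$ \emph{colors}.

\subsection{Tiles}

Let $\Gamma$ consist of the following curves:
\begin{itemize}
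\item all segments between points of $V$;
\item all boundary arcs of bundles between points of $V$;
\item for all bundles $B,B'$, possibly equal, and all $x,y\in V$ in one component of $B\cap B'$, one fixed curve from $x$ to $y$ in $B\cap B'$ (a constant curve if $x=y$).
\end{itemize}
A \emph{solid side} is a pair $(\gamma,B)$, where $B$ is a bundle containing the curve $\gamma\in\Gamma$. An \emph{open side} is a pair $(\gamma,I)$, where $\gamma\in\Gamma$ is a segment and $I$ is a color. Let $\Omega_I$ be the set of the three edges of $\Omega$, taken as open sides of color $I$.

\begin{definition}
A \emph{tile} is a closed walk of at most four sides together with an \emph{owner}, which is a color or a bundle.
\begin{itemize}
\item If the owner is a color $I$, all open sides must have color $I$, and the label of the walk must vanish outside $I$.
\item If the owner is a bundle $B$, all sides must be solid, and the walk must lie in $B$.
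\end{itemize}
A tile \emph{uses} the bundles named in its solid sides, and its owner if that is a bundle. Its boundary $\partial t$ is the formal sum of its sides over $\F$. A \emph{tiling} is a sequence of tiles whose boundaries sum to $\Omega_I$ for some color $I$.
\end{definition}

All tiles can be listed in $(n\iota)^{O(1)}$ time. The tiles of a tiling may overlap and may cross themselves. A tiling is nevertheless a certificate of feasibility.

\begin{lemma}\label{lem:sound}
The union $X$ of the bundles used by a tiling is feasible.
\end{lemma}
\begin{proof}
Let $ij\in P$. We may assume that $X$ covers neither terminal. The labels of all tiles sum to $\lab(\partial\Omega)=\one$. A tile owned by a bundle lies in a disk that misses $a_i$, so its label vanishes at $i$.

Hence there is a color $I$ such that the sum $z$ of the boundaries of the tiles owned by $I$ has $\lab(z)_i=1$. This forces $i\in I$. As $I$ is independent, $j\notin I$ and $\lab(z)_j=0$.

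All open sides in $z$ have color $I$, and open sides of color $I$ occur in no other tiles. So the open part of $z$ is empty or equals $\Omega_I$. It follows that the solid part of $z$ is closed and has label $\lab(z)$ or $\lab(z)+\one$. The solid part lies in $\bigcup X$, and by Fact~\ref{fact:wind} it separates $a_i$ from $a_j$.
\end{proof}

\subsection{Tiling the optimal solution}

For the uncovered part of the plane we use a version of the corridor decomposition known from shortest path algorithms~\cite{KMM}.

\begin{lemma}\label{lem:corridor}
Let $F$ be a polygon, possibly with holes, bounded by disjoint simple closed curves. Suppose that $d$ corners are marked, at least three on each curve. Then $O(d)$ noncrossing diagonals cut $F$ into pieces of two kinds: triangles, and pieces bounded by at most two of these diagonals and at most two arcs of $\partial F$. No such arc has a marked corner or an end of a chosen diagonal in its interior.
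\end{lemma}
\begin{proof}
Triangulate $F$ by diagonals. The dual graph is connected and has maximum degree at most three. Its cycle rank is the number of holes, which is at most $d$. For each marked corner, declare one incident triangle \emph{special}. Repeatedly prune leaves of the dual graph that are not special. What remains has at most $d$ leaves, and hence at most $3d$ nodes of degree three. Declare these special too, and cut along all diagonals of special triangles.

Every piece other than a special triangle corresponds to a component of the full dual graph minus the special nodes. Such a component is a pruned tree, or a path of unpruned nodes with pruned trees attached. So it is a tree joined to the special nodes by one or two edges. The boundary walk of the piece thus consists of one or two chosen diagonals and at most two arcs. At an inner corner of an arc, all incident triangles belong to the piece. That corner is therefore neither marked nor an end of a chosen diagonal.
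\end{proof}

Let $D_1,\dots,D_m$, with $m\le11k$, be the bundles of $X^*$ given by Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:complete}
There is a tiling $t_1,t_2,\dots$ that uses only $D_1,\dots,D_m$ and has the following properties for every $\tau$. The sum $\partial t_1+\dots+\partial t_\tau$ has $O(\sqrt k)$ sides. Only $O(\sqrt k)$ bundles are used both by one of the first $\tau$ tiles and by a later tile.
\end{lemma}
\begin{proof}
\emph{A subdivision of $\Omega$.} The regions $D_1,\dots,D_m$ are pseudo-disks. Let $U$ be their union, and take their cores by Lemma~\ref{lem:cores}. By Fact~\ref{fact:union}, $\partial U$ contains $O(k)$ points where two of the $D_j$ cross. A boundary curve of $U$ without such a point is the whole boundary of some $D_j$. So $\partial U$ consists of $O(k)$ disjoint simple closed curves.

Mark these crossing points, three corners on each curve, and the corners of $\Omega$. Apply Lemma~\ref{lem:corridor} to the closure of each component of $\Omega\setminus U$.

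The chosen diagonals, the core boundaries and $\partial\Omega$ form a plane graph with $O(k)$ faces. Take as its vertices the marked points and the points of degree at least three. By Euler's formula it has $O(k)$ edges. Add $O(k)$ vertices of degree two in the interior of $U$ so that there are no loops. Then cut each core into topological triangles by joining a new interior vertex to all vertices on its boundary. Call the resulting plane graph $M$. It has size $O(k)$.

Near an unmarked point of $\partial U$ only one $D_j$ is present, and hence only one core. So the vertices of $M$ on $\partial U$ are marked points or ends of chosen diagonals, and they lie in $V$. It follows that every bounded face of $M$ has at most four edges.

\emph{From faces to tiles.} For a vertex $x$ of $M$ in the interior of $U$, choose a point $\hat x\in V$ that lies in every $D_j$ containing $x$. A corner of the cell of $x$ in the arrangement of the $D_j$ will do. For the other vertices put $\hat x=x$. We turn each edge $xy$ of $M$ into a side.
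\begin{itemize}
\item A diagonal or an edge of $\Omega$ belongs to a component $F$ of $\Omega\setminus U$. It becomes an open side whose color is the set $I_F$ of terminals in $F$. This set is independent because $X^*$ is feasible.
\item An edge on $\partial U$ borders the core of some bundle $D$ and is a boundary arc of $D$. It becomes a solid side that names $D$.
\item Any other edge borders the cores of bundles $D$ and $D'$, possibly equal. The set $D\cap D'$ is connected and contains $\hat x$ and $\hat y$. We replace the edge by the fixed curve from $\hat x$ to $\hat y$ in $D\cap D'$, as a solid side that names $D$.
\end{itemize}
A face inside $F$ is unchanged, so by Fact~\ref{fact:wind} it is a tile with owner $I_F$. A face inside the core of $D$ becomes a closed walk in $D$, so it is a tile with owner $D$. Each edge of $M$ not on $\partial\Omega$ occurs twice on the boundaries of bounded faces. Hence these tiles form a tiling.

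\emph{The order.} The dual graph on the bounded faces of $M$ is planar, with $O(k)$ nodes and maximum degree at most four. Order it recursively using Fact~\ref{fact:sep} with unit weights and costs: first $\Sigma$, then $L$, then $R$. Consider a dual edge from one of the first $\tau$ tiles to a later tile. Its earlier end lies in the separator of a recursive call that contains the $\tau$-th tile. These separators have total size $O(\sqrt k)$, so there are $O(\sqrt k)$ such \emph{cut edges}. Every side of the partial sum comes from a cut edge or from $\partial\Omega$. This proves the first bound.

The tiles that use $D$ are the faces in the core of $D$ and some of their neighbors. They induce a connected subgraph of the dual. If $D$ is used both among the first $\tau$ tiles and later, it is therefore used by an end of a cut edge. A tile uses at most five bundles, and the second bound follows.
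\end{proof}

\subparagraph*{Algorithm.}
A \emph{state} is a pair $(Z,Q)$, where $Z$ is a set of at most $c\sqrt k$ sides and $Q$ is a set of at most $c\sqrt k$ bundles. Here $c$ is the constant of Lemma~\ref{lem:complete}. Let $t$ be a tile, and let $Q_t$ be the set of bundles it uses. We may move from $(Z,Q)$ to any state $(Z+\partial t,Q')$ with $Q'\subseteq Q\cup Q_t$. The move costs the total weight of the bundles in $Q_t\setminus Q$. We compute a cheapest path from $(\emptyset,\emptyset)$ to a state of the form $(\Omega_I,\emptyset)$. The state graph has size $(n\iota)^{O(\sqrt k)}$.

Every such path describes a tiling and pays for each used bundle at least once. By Lemma~\ref{lem:sound}, it yields a feasible set whose weight is at most the cost of the path. Conversely, follow the tiling of Lemma~\ref{lem:complete}, keeping in $Q$ the bundles that have been used and will be used again. This path pays for each $D_j$ at most once, so it costs at most $w(X^*)$. We obtain the following.

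\begin{theorem}\label{thm:tiles}
\GPS{} with weighted pseudo-disks can be solved in $(n\iota)^{O(\sqrt k)}$ time, where $\iota$ is the number of independent sets of $P$.
\end{theorem}

For \PS{} we have $\iota=k+1$. If $k\le n^2$, the bound is $n^{O(\sqrt k)}$. Otherwise $n<\sqrt k$, and we can try all subsets of $\cs$.

\begin{corollary}\label{cor:allpairs}
\PS{} with weighted pseudo-disks can be solved in $n^{O(\sqrt k)}$ time.
\end{corollary}

\section{Hardness of Further Improvements}\label{sec:hard}

\subsection{General Obstacles}

In \textsc{Partitioned Subgraph Isomorphism} (PSI) we are given a graph $Y$ with at most $m$ edges and no isolated vertices. We are also given a host graph on $N$ vertices, partitioned into one part for each vertex of $Y$. The task is to choose a vertex from each part so that every edge of $Y$ maps to a host edge. Whether time $f(m)N^{o(m)}$ is possible is a question going back to Marx~\cite{Marx}. We do not settle it, but we show that it is the same question as for point separation.

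The reduction from PSI is due to Kumar et al. We include a short version, modeled on the construction in Section~9 of~\cite{KLSSX}. Draw a connected frame with one rectangular room for each edge of $Y$. In each room put one terminal near the top and one near the bottom. Each host vertex is an obstacle consisting of the frame and some horizontal bars. Each host edge $xy$ between parts adjacent in $Y$ gets its own height in the corresponding room. At this height, $x$ has a bar from the left wall to the middle, and $y$ has a bar from the right wall to the middle.

Any obstacle separates terminals in different rooms. The two terminals of a room are separated exactly when both ends of one of its host edges are chosen. So all pairs can be separated by $|V(Y)|$ obstacles if and only if the PSI instance has a solution. There are $N$ obstacles and at most $2m$ terminals.

For the converse, take an instance of \GPS{} with unit weights and a budget $q\le n$. We measure costs in these unit weights. By Section~\ref{sec:general}, we must decide whether some good realization costs at most $q$. Goodness depends only on $H$ and $\lambda$, so we enumerate the $2^{O(k^2)}$ good choices for them.

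For each choice, create a variable with value $\varphi(v)$ for every vertex $v$. For every edge $e_\tau=uv$, create a variable whose value is a triple $(\varphi(u),\varphi(v),q_\tau)$ with $0\le q_\tau\le q$. Require that this triple agrees with the variables of $u$ and $v$, and that
\[
q_\tau=q_{\tau-1}+d\big(\varphi(u),\varphi(v),\lambda(e_\tau)\big),\qquad q_0=|V(H)|.
\]
These are at most $9k$ binary constraints on domains of size $O(n^3)$, so they form an instance of PSI. Together the two reductions prove the following.

\begin{theorem}
Let $g\ge1$ be nondecreasing, and consider connected obstacles of unit weight.
\begin{enumerate}
\item An $f(k)n^{g(k)}$ algorithm for \PS{} gives an $f'(m)N^{O(g(2m))}$ algorithm for PSI.
\item An $f(m)N^{g(m)}$ algorithm for PSI gives an $f'(k)n^{O(g(9k))}$ algorithm for \GPS{}.
\end{enumerate}
In particular, a sublinear exponent is achievable for all three problems or for none.
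\end{theorem}

\subsection{Pseudo-disk Obstacles}

Corollary~\ref{cor:allpairs} is unlikely to extend to arbitrary sets of pairs. Given a graph $P$ on $k$ vertices, take $k$ disjoint unit disks with one terminal in each. The feasible sets are exactly the vertex covers of $P$.

Suppose that the factor $2^{O(k)}$ in Theorem~\ref{thm:pseudo} could be replaced by $2^{O(k^{1-\varepsilon})}$ for some $0<\varepsilon<1/2$. Then \textsc{Vertex Cover} on all $k$-vertex graphs could be solved in time $2^{O(k^{1-\varepsilon})}$, and so CNF satisfiability for formulas of length $L$ could be solved in time $2^{O(L^{1-\varepsilon})}$. This would refute the Satisfiability Hypothesis of Stearns and Hunt, which the announced subexponential algorithms leave open~\cite{Molter}.

\end{document}
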